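\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\mint}{\times\hskip-1.1em\int}
\newcommand{\detG}{\det\nolimits_\Gamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the leading terms of zeta functions of Mumford curves}
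\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Fried formula for Mumford curves. The Ruelle zeta function of a Mumford curve of genus $g$ over a local field $K$, viewed as a function of a character of $K^\times$, has a zero of order $g$ at the trivial character. Its leading term is an explicit multiple of the determinant of the period matrix of the Jacobian. The identity holds integrally, like the refined class number formulas of Gross and Mazur--Tate, and its unramified part is the classical formula for the zeta function of a graph. We also obtain such a formula for the twisted $p$-adic Selberg zeta function at every non-positive integer, in terms of Reidemeister torsion and Coleman periods. As an application, we express the product of the $\mathcal L$-invariants of a Shimura curve through an Euler product.
\end{abstract}

\maketitle

\section{Introduction}

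Fried discovered (\cite{Fr1}, \cite{Fr2}) that the leading term at the origin of the Ruelle zeta function of a compact hyperbolic manifold is governed by Reidemeister torsion. Finding such ``class number formulas'' for other dynamical zeta functions has since been a much studied problem; see, e.g., \cite{Sh} for locally symmetric spaces and \cite{DZ} for the order of vanishing on negatively curved surfaces.

Over a non-archimedean local field $K$ the role of hyperbolic surfaces is played by Mumford curves, which are uniformized by Schottky groups $\G\subset\mathrm{PGL}_2(K)$. The length of a closed geodesic is replaced by the multiplier $q(\g)\in K^\times$ of an element $\g\in\G$. Ihara's zeta function \cite{Ih} is built from the valuations of the multipliers. Its leading term is an explicit multiple of the number of spanning trees of the reduction graph (\cite{Ha}, \cite{Ba}, \cite{No}). However, this function depends only on the graph, so it does not see the moduli of the curve. Complex-valued refinements of it for degenerating Schottky groups are studied in \cite{LMPT}, and $\C_p$-valued Ruelle zeta functions of rational maps in \cite{JW}.

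For the zeta function built from the multipliers themselves, the only leading term results that we know of are arithmetic. When $\G$ comes from a definite quaternion algebra over $\Q$, its $p$-adic Selberg zeta function is essentially a Fredholm series of the operator $U_p$. The formula of Greenberg and Stevens (\cite{GS}, and \cite{BDI} in the definite case) then shows that the lowest order terms of this series encode $\cL$-invariants, a fact used for computations in \cite{CST} and \cite{ABGT}. Gehrmann and Rosso \cite{GR} explained that formula by first order deformations of principal series. These results concern Hecke eigenforms and have coefficients in characteristic zero.

In this article we solve Fried's problem for arbitrary Mumford curves of genus at least $2$. We need neither Hecke operators nor cocompactness, we determine the constant exactly, and our basic formula holds over $\Z$. It has the shape of the refined class number formulas of Gross \cite{Gr} and Mazur--Tate \cite{MT}. We are not aware of an earlier statement of it, even as a conjecture.

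To state the results, let $p$ be the residue characteristic of $K$ and let $\ord$ be the normalized valuation. Let $\G\subset\mathrm{PGL}_2(K)$ be a Schottky group, i.e., a finitely generated, discrete and torsion-free subgroup. Assume that its rank $g$, which is the genus of the associated Mumford curve $X$, is at least $2$. For $\g\neq1$ the multiplier $q(\g)$ is the ratio of the eigenvalues of $\g$, ordered so that $|q(\g)|<1$. Let $\cP$ be the set of primitive conjugacy classes of $\G$; the classes of $\g$ and $\g^{-1}$ are counted separately. For a commutative ring $R$ and a homomorphism $\chi:K^\times\rightarrow R^\times$ the \emph{Ruelle zeta function} is
\[ \zeta(\chi,T):=\prod_{\g\in\cP}\bigl(1-\chi(q(\g))\,T^{\ord q(\g)}\bigr)\in R[\![T]\!]. \]
Finally, let $(Q_{ij})$ be the Manin--Drinfeld period matrix of the Jacobian of $X$ (see \S\ref{sec-periods}). It is a $g\times g$ matrix with entries in $K^\times$.

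In Section \ref{sec-schottky} we relate the periods to the cocycle that computes the multipliers. In Section \ref{sec-transfer} we write our zeta functions as determinants of transfer operators, and in Section \ref{sec-pert} we study how such determinants behave under perturbation. The following results are proved in Section \ref{sec-main}.

\begin{theorem}\label{thm-refined}
If $\chi$ is locally constant then $\zeta(\chi,T)$ is a polynomial. If moreover $\chi\equiv1$ modulo an ideal $I$ of $R$, then
\[ \zeta(\chi,1)\equiv(1-g)\det\bigl(1-\chi(Q_{ij})^2\bigr)_{1\le i,j\le g}\pmod{I^{g+1}}. \]
\end{theorem}

For $\chi=u^{\ord}$ and $I=(1-u)\subset\Z[u^{\pm1}]$ the right hand side becomes $(1-g)2^g\kappa\,(1-u)^g$, where $\kappa$ is the number of spanning trees of the reduction graph. This is the classical formula, and it shows that the order of vanishing $g$ cannot be improved. Ramified characters detect the unit parts of the periods, and in the limit one obtains a $p$-adic statement.

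\begin{corollary}\label{cor-padic}
Let $\lambda:K^\times\rightarrow\C_p$ be a continuous homomorphism. For small $s\in\C_p$ the series $\zeta(e^{s\lambda},T)$ converges at $T=1$ to an analytic function of $s$, and
\[ \zeta(e^{s\lambda},1)=(1-g)(-2)^g\det\bigl(\lambda(Q_{ij})\bigr)\,s^g+O(s^{g+1}). \]
\end{corollary}

Now suppose that $K\subset\C_p$ is a finite extension of $\Q_p$. Let $\log$ be the $p$-adic logarithm with $\log p=0$ and put $\lambda:=s\log+t\ord$, with $(s,t)\in\C_p^2$ small. Let $W\neq0$ be a finite-dimensional representation of $\G$ over $\C_p$ with bounded image. For $n\in\Z$ the \emph{Selberg zeta function} is
\[ Z_W(n,\lambda,T):=\prod_{\g\in\cP}\prod_{j\ge n}\det\bigl(1-q(\g)^je^{\lambda(q(\g))}T^{\ord q(\g)}\g\mid W\bigr)\in\C_p[\![T]\!]. \]
We show in Proposition \ref{prop-fredholm} that it is entire in $T$ and that its value $Z_W(n,\lambda)$ at $T=1$ is analytic in $(s,t)$. For $n\ge1$ the product itself converges at $T=1$ and has absolute value $1$, so only the integers $n=-k\le0$ need attention.

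Let $V_k$ be the irreducible algebraic representation of $\mathrm{PGL}_2$ of dimension $2k+1$ and set $V:=W\otimes V_k$. Coleman integration gives a period pairing $Q_\lambda$ between $H_1(\G,V)$ and $H_1(\G,V^*)$, linear in $(s,t)$ (Definition \ref{def-Q}). We write $\detG$ for the determinant of such a pairing with respect to the volume given by Reidemeister torsion (Definition \ref{def-det}).

\begin{theorem}\label{thm-selberg}
Let $k\ge0$; if $k=0$, assume that $W$ and $W^*$ have no non-zero $\G$-invariants. Put $b:=(g-1)\dim V$. Then
\[ Z_W(-k,\lambda)\equiv Z_W(k+1,0)\cdot(-2)^b\,\detG(Q_\lambda)\pmod{(s,t)^{b+1}}. \]
\end{theorem}

The function $Z_W$ is multiplicative in exact sequences, and for trivial $W$ one has $Z_W(0,\lambda)=\zeta(e^\lambda,1)Z_W(1,\lambda)$. Hence Corollary \ref{cor-padic} and Theorem \ref{thm-selberg} together cover every $W$ and every non-positive integer. The values $Z_W(k+1,0)$ for trivial $W$ are the $p$-adic versions of the products studied in \cite{McT}.

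We do not prove that the determinants above are non-zero for a prescribed $\lambda$. For Shimura curves and $\lambda=\log$ this is the conjectured non-vanishing of $\cL$-invariants, as explained in \S\ref{sec-shimura}.

\bigskip

\noindent\emph{Notation and conventions.} We write $\C_K$ for the completion of an algebraic closure of $K$ and extend $\ord$ to $\C_K^\times$. The characteristic function of a set $U$ is $\one_U$. For compact operators and their Fredholm determinants we refer to \cite{Se} and, over Banach algebras, to \cite[Part A]{Co}.

\section{Schottky groups and their periods}\label{sec-schottky}

\subsection{The limit set}

We recall some facts from \cite[Ch.~I]{GvdP}. Let $\Lambda\subset\PP^1(K)$ be the limit set of $\G$. The reduction graph is the quotient by $\G$ of the subtree of the Bruhat--Tits tree spanned by $\Lambda$. It is finite, and $\ord q(\g)$ is the length of the closed geodesic attached to $\g$. In particular, only finitely many classes have a given value of $\ord q(\g)$.

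We can choose a free basis $\g_1,\dots,\g_g$ of $\G$ and pairwise disjoint closed discs $D_a\subset\PP^1(\C_K)$, indexed by the \emph{letters} $a\in\{\g_1^{\pm1},\dots,\g_g^{\pm1}\}$, such that $a\bigl(\PP^1(\C_K)-D_{a^{-1}}\bigr)$ is an open disc contained in $D_a$. For a reduced word $w=a_1\cdots a_m$ put
\[ D_w:=a_1\cdots a_{m-1}D_{a_m},\qquad[w]:=D_w\cap\Lambda. \]
If $wa$ is reduced then $D_{wa}$ is a disc of strictly smaller radius inside $D_w$, and the diameters of the $D_w$ tend to $0$ uniformly as $m\rightarrow\infty$. This identifies $\Lambda$ with the space of infinite reduced words, $[w]$ being the set of those that begin with $w$. For every letter $a$ one has
\begin{equation}\label{eq-pingpong}
a\bigl(\Lambda-[a^{-1}]\bigr)=[a].
\end{equation}
The attracting fixed point of a cyclically reduced word $w$ is $w^\infty=www\cdots$. The classes $\g\in\cP$ correspond to the cyclically reduced words that are not proper powers, taken up to rotation; we write $|\g|$ for the length of such a word.

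\subsection{Invariant measures and the period matrix}\label{sec-periods}

For $1\le j\le g$ define $\mu_j([w])$ to be $1$ if the last letter of $w$ is $\g_j$, to be $-1$ if it is $\g_j^{-1}$, and to be $0$ otherwise. This is a finitely additive $\Z$-valued measure on $\Lambda$ of total mass $0$. Clearly $\mu_j(aU)=\mu_j(U)$ for $U\subset\Lambda-[a^{-1}]$. Applying this to $a^{-1}$ and using \eqref{eq-pingpong} gives the same equality for $U\subset[a^{-1}]$. Hence $\mu_j$ is $\G$-invariant.

For a continuous function $\psi:\Lambda\rightarrow\C_K^\times$ the multiplicative integral is
\[ \mint_\Lambda\psi\,d\mu_j:=\lim_{m\rightarrow\infty}\prod_{w\text{ of length }m}\psi(x_w)^{\mu_j([w])},\qquad x_w\in[w]. \]
Fix a point $\tau\in\C_K-K$ and set
\begin{equation}\label{eq-Q}
Q_{ij}:=\mint_\Lambda\frac{x-\tau}{x-\g_i^{-1}\tau}\,d\mu_j(x).
\end{equation}
This is the factor of automorphy at $\g_i$ of the theta function $\prod_{\g\in\G}(z-\g\g_jz_0)/(z-\g z_0)$: the partial products over balls in the Cayley tree telescope to Riemann products for \eqref{eq-Q}. By the theorem of Manin and Drinfeld (\cite{MD}; see \cite[\S2]{Das} for the formulation with measures), $(Q_{ij})$ is a symmetric matrix with entries in $K^\times$, and the Jacobian of $X$ is the quotient of $\mathbb G_m^g$ by the lattice spanned by its columns. Moreover, $(\ord Q_{ij})$ is the Gram matrix of the cycle pairing of the reduction graph, so its determinant is $\kappa$.

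\subsection{The multiplier cocycle}

Lift each point $x\in\PP^1(\C_K)$ to a primitive vector, by setting $\xi(x):=(x,1)$ if $|x|\le1$ and $\xi(x):=(1,1/x)$ otherwise. If $\tilde\g\in\mathrm{GL}_2(K)$ represents $\g\in\G$, define $J$ and $c$ by
\[ \tilde\g\,\xi(x)=J(\tilde\g,x)\,\xi(\g x),\qquad c(\g,x):=\frac{\det\tilde\g}{J(\tilde\g,x)^2}. \]
The function $c(\g,\cdot)$ is independent of $\tilde\g$, is analytic on a small disc around each point of $\Lambda$, and maps $\Lambda$ to $K^\times$. One has
\begin{equation}\label{eq-cocycle}
c(\g\g',x)=c(\g,\g'x)\,c(\g',x),\qquad c(w,w^\infty)=q(w)
\end{equation}
for $w$ cyclically reduced. The second equality holds because $\xi(w^\infty)$ is an eigenvector for the larger eigenvalue of $\tilde w$.

The next identity is the one used by Dasgupta \cite[Proposition 5.14]{Das} and by Longo, Rotger and Vigni \cite[\S7.3]{LRV} to split period cocycles on the space of primitive vectors. Put $\ell_\tau(x_1,x_2):=x_1-\tau x_2$ and $\varphi(x):=\ell_\tau(\xi(x))$; the function $\varphi$ has no zero on $\Lambda$.

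\begin{lemma}\label{lem-cocycle}
For every $\g\in\G$ there is a constant $C_\g\in\C_K^\times$ such that
\begin{equation}\label{eq-split}
c(\g,x)=C_\g\left(\frac{x-\tau}{x-\g^{-1}\tau}\right)^2\left(\frac{\varphi(\g x)}{\varphi(x)}\right)^2
\end{equation}
near $\Lambda$. Consequently,
\[ \mint_\Lambda c(\g_i,x)\,d\mu_j(x)=Q_{ij}^2. \]
\end{lemma}

\begin{proof}
The linear form $\ell_\tau\circ\tilde\g$ vanishes at $\g^{-1}\tau$, so it equals $C\ell_{\g^{-1}\tau}$ for some $C\neq0$. Evaluating at $\xi(x)$ gives
\[ J(\tilde\g,x)\,\varphi(\g x)=C\,\varphi(x)\,\frac{x-\g^{-1}\tau}{x-\tau}, \]
whence \eqref{eq-split}. The first factor in \eqref{eq-split} has integral $1$ because $\mu_j$ has mass $0$, and the last one because $\mu_j$ is invariant.
\end{proof}

\section{Transfer operators}\label{sec-transfer}

We follow the method of Ruelle \cite{Ru}. Our operators act on $\G$-modules of functions on, or near, $\Lambda$. In each of these modules one has $\g(\psi f)=(\psi\circ\g^{-1})\cdot\g f$ for scalar functions $\psi$. For a character $\eta$ of $K^\times$ we put
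\begin{equation}\label{eq-L}
L_\eta f:=\sum_a\eta\bigl(c(a,\cdot)\bigr)\cdot a^{-1}\bigl(\one_{[a]}f\bigr),
\end{equation}
the sum being over all letters. We write $L$ for $L_\eta$ when $\eta$ is trivial.

\begin{lemma}\label{lem-inv}
A linear form $\mu$ on such a module is $\G$-invariant if and only if $\mu\circ L=\mu$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, if it holds then $\mu(a^{-1}f)=\mu(f)$ for $f$ supported on $[a]$. If $f$ is supported on $\Lambda-[a]$ then $a^{-1}f$ is supported on $[a^{-1}]$, and the previous case for the letter $a^{-1}$ gives the same equality.
\end{proof}

\subsection{Locally constant functions}

Let $V$ be a representation of $\G$ on a free $R$-module of finite rank. The group $\G$ acts on locally constant functions $f:\Lambda\rightarrow V$ by $(\g f)(x)=\g\cdot f(\g^{-1}x)$. For $m\ge1$ let $F_m(V)$ be the module of functions that depend only on the first $m$ letters. Then $L$ preserves $F_1(V)$, and
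\begin{equation}\label{eq-nilp}
L\,F_m(V)\subset F_{m-1}(V)\qquad\text{for $m\ge2$}.
\end{equation}
Let $\eta:K^\times\rightarrow R^\times$ be locally constant, and take $m$ so large that all the functions $\eta(c(a,\cdot))$ lie in $F_m(R)$. Then $L_\eta$ preserves $F_m(V)$.

\begin{proposition}\label{prop-finite}
If $R$ has no $\Z$-torsion then, in $R[\![z]\!]$,
\[ \det\bigl(1-zL_\eta\mid F_m(V)\bigr)=\prod_{\g\in\cP}\det\bigl(1-z^{|\g|}\eta(q(\g))\,\g\mid V\bigr). \]
\end{proposition}

\begin{proof}
By \eqref{eq-cocycle},
\[ (L_\eta^rf)(x)=\sum_w\eta\bigl(c(w,x)\bigr)\,w^{-1}\cdot f(wx), \]
where $w$ runs over the words of length $r$ such that $wx$ is reduced. Let $u$ be a reduced word of length $m$. The word $w$ contributes to the diagonal block indexed by $[u]$ exactly when $wu$ is reduced and begins with $u$, that is, when $w$ is cyclically reduced and $w^\infty\in[u]$. In this case $\eta(c(w,\cdot))$ is constant on $[u]$, with value $\eta(q(w))$. Therefore
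\[ \tr(L_\eta^r)=\sum_w\eta(q(w))\tr(w^{-1}\mid V), \]
the sum being over cyclically reduced words of length $r$. Each power of a class $\g\in\cP$ is represented by $|\g|$ such words. The identity $\det(1-zL_\eta)=\exp\bigl(-\sum_r\tr(L_\eta^r)z^r/r\bigr)$ in $(R\otimes\Q)[\![z]\!]$ now gives the formula with $\g^{-1}$ acting on $V$. Inversion permutes $\cP$ and preserves both $|\g|$ and $q(\g)$, so the result follows.
\end{proof}

\subsection{Analytic functions}\label{sec-analytic}

In this subsection $K$, $W$ and $\lambda=s\log+t\ord$ are as in Theorem \ref{thm-selberg}, and $n\in\Z$ is fixed. Let $\cA_m$ be the Banach space of $W$-valued rigid analytic functions on the union of the discs $D_u$ with $u$ of length $m$. We let $\G$ act on $\cA_\infty:=\varinjlim\cA_m$ by
\[ (\g^{-1}f)(x):=c(\g,x)^n\,\g^{-1}\cdot f(\g x). \]
Take $m$ so large that, on each $D_u$, the section $\xi$ and all the $c(a,\cdot)$ are analytic and $|c(a,x)/c(a,x')-1|\le|p|$ for all $x,x'$. For $(s,t)$ in a small polydisc and $T\in\C_p^\times$, formula \eqref{eq-L} with $\eta=e^\lambda T^{\ord}$ defines an operator on $\cA_m$. It factors through the restriction map $\cA_m\rightarrow\cA_{m+1}$, so it is compact. The same holds over the affinoid algebra of the product of the polydisc with any closed annulus in $T$.

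\begin{proposition}\label{prop-fredholm}
For $\eta=e^\lambda T^{\ord}$ one has, as power series in $z$,
\begin{equation}\label{eq-fredholm}
\det(1-zL_\eta\mid\cA_m)=\prod_{\g\in\cP}\prod_{j\ge n}\det\bigl(1-z^{|\g|}q(\g)^j\eta(q(\g))\,\g\mid W\bigr).
\end{equation}
The series $Z_W(n,\lambda,T)$ is entire in $T$, and $Z_W(n,\lambda)=\det(1-L_{e^\lambda}\mid\cA_m)$ is analytic in $(s,t)$.
\end{proposition}

\begin{proof}
The words $w$ that contribute to the trace of $L_\eta^r$ are the same as in Proposition \ref{prop-finite}. Such a word maps the disc $D_u$ containing $w^\infty$ strictly into itself, and its derivative at $w^\infty$ is $q(w)$. With respect to the powers of a coordinate centred at $w^\infty$, the corresponding operator is block triangular, with diagonal blocks $q(w)^j\eta(q(w))\,w^{-1}$ for $j\ge n$. Summing the traces as before gives \eqref{eq-fredholm}.

The function $\det(1-L_\eta)$ is analytic in $(s,t)$ and in $T\in\C_p^\times$. Since $W$ is bounded, for small $|T|$ the product in \eqref{eq-fredholm} converges on $|z|\le1$. Thus the Laurent expansion of $\det(1-L_\eta)$ in $T$ is $Z_W(n,\lambda,T)$, which proves the remaining claims.
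\end{proof}

Now let $n=-k\le0$. Realize $V_k$ as the space of homogeneous polynomials of degree $2k$ in two variables, with $\g^{-1}P=(\det\tilde\g)^{-k}P\circ\tilde\g$, and put $V:=W\otimes V_k$. Since
\[ (\g^{-1}P)(\xi(x))=c(\g,x)^{-k}P(\xi(\g x)), \]
evaluation at $\xi(x)$ embeds the locally constant $V$-valued functions $\G$-equivariantly in $\cA_\infty$. In particular, $F_1(V)$ is an $L$-stable subspace of $\cA_m$. The eigenvalues of $\g$ on $V_k$ are the $q(\g)^j$ with $|j|\le k$. Dividing \eqref{eq-fredholm} by the formula of Proposition \ref{prop-finite}, both with trivial $\eta$, leaves the factors with $j\ge k+1$. Their product converges at $z=1$, so
\begin{equation}\label{eq-quotient}
\det\bigl(1-L\mid\cA_m/F_1(V)\bigr)=Z_W(k+1,0)\neq0.
\end{equation}

\section{Perturbation of determinants}\label{sec-pert}

Throughout this section $R_0$ is either $\Z$ or $\C_p$, and $R=R_0\oplus I$ is a commutative $R_0$-algebra with $I$ a nilpotent ideal. If $R_0=\C_p$ we assume that $R$ is finite-dimensional.

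\subsection{Reduction to a stable submodule}

Let $\cA$ be a free $\Z$-module of finite rank if $R_0=\Z$, and an orthonormalizable Banach space if $R_0=\C_p$. Let $L'$ be an endomorphism of $\cA\otimes_{R_0}R$, compact in the second case, and let $L$ be its reduction modulo $I$.

\begin{lemma}\label{lem-schur}
Let $F\subset\cA$ be an $L$-stable direct summand of finite rank, and assume that $\delta:=\det(1-L\mid\cA/F)$ is a unit of $R_0$.
\begin{enumerate}
\item[(i)] Every linear form $\mu:F\rightarrow R_0$ with $\mu\circ L=\mu$ has a unique (continuous) extension $\tilde\mu$ to $\cA$ with $\tilde\mu\circ L=\tilde\mu$.
\item[(ii)] There is an endomorphism $S$ of $F\otimes_{R_0}R$ such that $S\equiv1-L\pmod I$, $\det(1-L')\in(\delta+I)\det S$ and
\[ \mu(Sf)\equiv-\tilde\mu\bigl((L'-L)f\bigr)\pmod{I^2} \]
for all $f\in F$ and all $\mu$ as in {\rm(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
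Choose a (closed) complement of $F$ and write
\[ 1-L'=\begin{pmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{pmatrix},\qquad1-L=\begin{pmatrix}\bar B_{11}&\bar B_{12}\\0&\bar B_{22}\end{pmatrix}. \]
Since $\delta$ is a unit, $\bar B_{22}$ is invertible, and so is $B_{22}$ because $I$ is nilpotent. The equation $\tilde\mu\circ(1-L)=0$ has the unique solution $\tilde\mu=(\mu,-\mu\bar B_{12}\bar B_{22}^{-1})$ extending $\mu$. This proves (i).

Put $S:=B_{11}-B_{12}B_{22}^{-1}B_{21}$. Block elimination gives $\det(1-L')=\det B_{22}\cdot\det S$, and $\det B_{22}\equiv\delta\pmod I$. Since $B_{21}\equiv0\pmod I$, we have $S\equiv\bar B_{11}\pmod I$ and, modulo $I^2$,
\[ \mu(Sf)\equiv\mu(B_{11}f)-\mu\bigl(\bar B_{12}\bar B_{22}^{-1}B_{21}f\bigr)=\tilde\mu\bigl((1-L')f\bigr)=-\tilde\mu\bigl((L'-L)f\bigr).\qedhere \]
\end{proof}

\subsection{Functions of the first letter and Reidemeister torsion}

Let $V$ be a representation of $\G$ on a free $R_0$-module of finite rank. Define
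\[ \partial:V^g\longrightarrow V,\quad(v_i)\longmapsto\sum_i(\g_i-1)v_i,\qquad d:V\longrightarrow V^g,\quad v_0\longmapsto\bigl((\g_i^{-1}-1)v_0\bigr)_i. \]
Then $H_1(\G,V)=\ker\partial$, and $d$ is the transpose of the map $\partial$ attached to $V^*$. We consider two cases:
\begin{itemize}
\item[(A)] $V=R_0$ with trivial action, and $b:=g$;
\item[(B)] $R_0=\C_p$, $V\neq0$ and $V^\G=(V^*)^\G=0$, and $b:=(g-1)\dim V$.
\end{itemize}
In case (B) the map $\partial$ is surjective and $d$ is injective. In both cases $H_1(\G,V)$ and $H_1(\G,V^*)$ have rank $b$.

\begin{definition}\label{def-det}
Let $P$ be a bilinear pairing between $H_1(\G,V)$ and $H_1(\G,V^*)$. In case (A), $\detG(P)$ is its determinant in the standard bases. In case (B), choose bases
\[ v^1,\dots,v^b,\alpha^1,\dots,\alpha^r\ \text{ of }V^g,\qquad y^1,\dots,y^b,\beta^1,\dots,\beta^r\ \text{ of }(V^*)^g \]
such that $\partial v^i=0$, $\partial y^j=0$, the $\partial\alpha^i$ and the $\partial\beta^j$ are dual bases of $V$ and $V^*$, and the duality pairing between $V^g$ and $(V^*)^g$ has determinant $1$. Then $\detG(P):=\det\bigl(P(v^i,y^j)\bigr)$.
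\end{definition}

This does not depend on the choice of bases. The normalization in case (B) is the one given by the Reidemeister torsion of a wedge of $g$ circles with coefficients in $V\oplus V^*$.

For $v\in V^g$ define elements of $F_1(V)$ by
\[ e^+(v):=\sum_i(\g_iv_i)\one_{[\g_i]},\qquad e^-(v):=\sum_iv_i\one_{[\g_i^{-1}]},\qquad f:=e^+-e^-,\qquad h:=e^++e^-. \]
Each of the pairs $(f,e^-)$ and $(e^+,h)$ identifies $V^g\oplus V^g$ with $F_1(V)$, and the change of coordinates has determinant $1$. The constant function $\iota(v_0)$ with value $v_0\in V$ is
\begin{equation}\label{eq-iota}
\iota(v_0)=e^+(dv_0)+h(v_0,\dots,v_0).
\end{equation}
By \eqref{eq-pingpong}, one has $Le^+(v)=\iota(\sum v_i)-e^-(v)$ and $Le^-(v)=\iota(\sum\g_iv_i)-e^+(v)$. Hence
\begin{equation}\label{eq-level1}
(1-L)\bigl(f(v)+e^-(v')\bigr)=h(v')+\iota\Bigl(\partial v-\sum_i\g_iv_i'\Bigr).
\end{equation}
For $y\in H_1(\G,V^*)$ let $\mu_y$ be the linear form on $F_1(V)$ with $\mu_y(e^+(v))=\langle v,y\rangle$ and $\mu_y\circ h=0$. By \eqref{eq-iota} and \eqref{eq-level1},
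\begin{equation}\label{eq-kernels}
\mu_y\circ\iota=0,\qquad\mu_y\circ L=\mu_y,\qquad Lf(v)=f(v)\quad\text{for $v\in H_1(\G,V)$}.
\end{equation}
In case (A) the forms $\mu_y$ attached to the standard basis are the restrictions of the measures $\mu_j$.

\begin{proposition}\label{prop-torsion}
Let $S$ be an endomorphism of $F_1(V)\otimes_{R_0}R$ with $S\equiv1-L\pmod I$, and put $P_S(v,y):=\mu_y(Sf(v))$ for $v\in H_1(\G,V)$ and $y\in H_1(\G,V^*)$. Then $P_S$ takes values in $I$ and
\[ \det S\equiv C\cdot\detG(P_S)\pmod{I^{b+1}}, \]
where $C=1-g$ in case {\rm(A)} and $C=1$ in case {\rm(B)}.
\end{proposition}

\begin{proof}
Let $v^i$ and $y^j$ be the bases of Definition \ref{def-det}. Choose a basis of the source of $S$ that begins with the $f(v^i)$, and a basis of the target whose first $b$ coordinates are the $\mu_{y^j}$, both defined over $R_0$. By \eqref{eq-kernels}, the first $b$ rows and the first $b$ columns of the matrix of $S$ have entries in $I$. A permutation that does not preserve the first $b$ indices therefore contributes an element of $I^{b+1}$ to the determinant. This proves the congruence with some $C\in R_0$ that is independent of $R$ and $S$.

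To find $C$ we test the congruence on one family. For an automorphism $\Phi$ of $V^g$ and a variable $\epsilon$, define $S_\epsilon:=S'+\iota\circ\sigma$, where
\[ S'\bigl(f(v)+e^-(v')\bigr):=\epsilon\,e^+(\Phi v)+h(v'),\qquad\sigma\bigl(f(v)+e^-(v')\bigr):=\partial v-\sum_i\g_iv_i'. \]
By \eqref{eq-level1}, $S_\epsilon\equiv1-L$ modulo $\epsilon$, and $P_{S_\epsilon}(v,y)=\epsilon\langle\Phi v,y\rangle$. Using \eqref{eq-iota}, we obtain
\[ \det S_\epsilon=\det S'\cdot\det\bigl(1+\sigma S'^{-1}\iota\bigr)=\det(\epsilon\Phi)\cdot\det\Bigl(1-\sum_i\g_i+\epsilon^{-1}\partial\Phi^{-1}d\ \Big|\ V\Bigr). \]
In case (A) take $\Phi=1$. Since $\partial=0$, we get $\det S_\epsilon=(1-g)\epsilon^g$, so $C=1-g$.

In case (B) choose $\Phi$ so that $\Delta:=\partial\Phi^{-1}d$ is invertible; this is possible because $d$ is injective and $\partial$ is surjective. Then $\det S_\epsilon\equiv\epsilon^b\det\Phi\det\Delta$ modulo $\epsilon^{b+1}$. On the other hand, after changing the $\alpha^i$ by elements of $\ker\partial$ we may assume that $\Phi\alpha^i=d\Delta^{-1}\partial\alpha^i$. Then
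\[ \langle\Phi\alpha^i,y^j\rangle=0,\qquad\langle\Phi\alpha^i,\beta^j\rangle=\langle\Delta^{-1}\partial\alpha^i,\partial\beta^j\rangle. \]
So the matrix of $\langle\Phi\,\cdot\,,\cdot\rangle$ in the full bases is block triangular, and $\det\Phi=\det\bigl(\langle\Phi v^i,y^j\rangle\bigr)\det\Delta^{-1}$. Thus $\detG(P_{S_\epsilon})=\epsilon^b\det\Phi\det\Delta$, and $C=1$.
\end{proof}

\begin{remark}
The factor $1-g$ reflects the known fact that the cokernel of $1-L$ on $F_1(\Z)$ is $\Z^g\oplus\Z/(g-1)\Z$ (cf. \cite{CLM}).
\end{remark}

\section{The leading terms}\label{sec-main}

\subsection{The first variation of the transfer operator}

We work in either of the two modules of functions of Section \ref{sec-transfer}, with scalars extended to $R=R_0\oplus I$. Let $\eta$ be a character with values in $1+I$ for which $L_\eta$ is defined. The map $\bar\eta:=\eta-1\bmod I^2$ is a homomorphism to the additive group $I/I^2$.

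\begin{proposition}\label{prop-variation}
For every $\G$-invariant linear form $\mu$ and every $v\in V^g$,
\[ \mu\bigl((L_\eta-L)f(v)\bigr)\equiv\sum_{i=1}^g\mu\bigl(\bar\eta(c(\g_i,\cdot))\,\iota(v_i)\bigr)\pmod{I^2}. \]
\end{proposition}

\begin{proof}
Put $\psi_i:=\bar\eta(c(\g_i,\cdot))\,\iota(v_i)$. By \eqref{eq-pingpong}, the letter $\g_i$ contributes $\one_{\Lambda-[\g_i^{-1}]}\psi_i$ to $(L_\eta-L)f(v)$. By \eqref{eq-cocycle}, $c(\g_i^{-1},x)=c(\g_i,\g_i^{-1}x)^{-1}$, so the letter $\g_i^{-1}$ contributes
\[ -\bar\eta\bigl(c(\g_i^{-1},\cdot)\bigr)\cdot\g_i\bigl(v_i\one_{[\g_i^{-1}]}\bigr)=\g_i\bigl(\one_{[\g_i^{-1}]}\psi_i\bigr). \]
Since $\mu$ is invariant, its values on these two functions add up to $\mu(\psi_i)$.
\end{proof}

\subsection{The Ruelle zeta function}

\begin{proof}[Proof of Theorem \ref{thm-refined}]
Let $U$ be the kernel of $\chi$. It suffices to treat the universal character with values in $R=\Z[K^\times/U]$, with $I$ the augmentation ideal. Apply Proposition \ref{prop-finite} over $R[T^{\pm1}]$ to the trivial representation and to $\eta=\chi T^{\ord}$. It shows that
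\[ \prod_{\g\in\cP}\bigl(1-z^{|\g|}\chi(q(\g))T^{\ord q(\g)}\bigr)\in R[z][\![T]\!] \]
is a polynomial in $z$ and $T$. Setting $z=1$, we see that $\zeta(\chi,T)$ is a polynomial and that $\zeta(\chi,1)=\det\bigl(1-L_\chi\mid F_m(R)\bigr)$ for large $m$.

Now replace $R$ by $R/I^{g+1}$ and apply Lemma \ref{lem-schur} to $\cA=F_m(\Z)$, $F=F_1(\Z)$ and $L'=L_\chi$. By \eqref{eq-nilp}, $\delta=1$. Let $v^i$ and $y^j$ be the standard bases. By Lemma \ref{lem-inv} and uniqueness, the extension of $\mu_{y^j}$ to $\cA$ is the measure $\mu_j$. Proposition \ref{prop-variation} and Lemma \ref{lem-cocycle} then give
\[ P_S(v^i,y^j)\equiv-\int_\Lambda\bar\chi\bigl(c(\g_i,x)\bigr)\,d\mu_j(x)=-\bar\chi(Q_{ij}^2)\equiv1-\chi(Q_{ij})^2\pmod{I^2}. \]
Since $\zeta(\chi,1)\in(1+I)\det S$, the theorem follows from case (A) of Proposition \ref{prop-torsion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-padic}]
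The image of $\lambda$ is bounded, so after rescaling $s$ we may assume that it lies in $p^2\mathcal O_{\C_p}$. Then $\chi:=e^{s\lambda}$ takes values in $1+sR$, where $R:=\mathcal O_{\C_p}\langle s\rangle$, and $\chi$ is locally constant modulo $p^r$ for every $r$. By Theorem \ref{thm-refined}, $\zeta(\chi,T)$ is a polynomial modulo each $p^r$, so it converges in $R$ at $T=1$. The congruence of the theorem, with $I=(s)$, holds modulo each $p^r$ and hence in $R/s^{g+1}R$. Finally, $1-\chi(Q_{ij})^2\equiv-2s\lambda(Q_{ij})\pmod{s^2}$.
\end{proof}

\subsection{The Selberg zeta function}

Keep the notation of \S\ref{sec-analytic}, with $n=-k$, and assume the hypotheses of Theorem \ref{thm-selberg}. Then $V=W\otimes V_k$ falls under case (B). For $k=0$ this is our assumption. For $k\ge1$ the representation $V_k$ of $\G$ is irreducible, because $\G$ is Zariski dense in $\mathrm{PGL}_2$. It is also self-dual and unbounded, so it admits no non-zero map to $W$ or to $W^*$.

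By \eqref{eq-quotient} and part (i) of Lemma \ref{lem-schur}, each $\mu_y$ extends uniquely to a continuous $L$-invariant form on $\cA_m$ for all large $m$. These extensions are compatible by uniqueness. By Lemma \ref{lem-inv}, they define a $\G$-invariant form $\tilde\mu_y$ on $\cA_\infty$.

\begin{definition}\label{def-Q}
The \emph{period pairing} between $H_1(\G,V)$ and $H_1(\G,V^*)$ is
\[ Q_\lambda(v,y):=\sum_{i=1}^g\tilde\mu_y\left(\lambda\Bigl(\frac{x-\tau}{x-\g_i^{-1}\tau}\Bigr)\,\iota(v_i)\right). \]
\end{definition}

This is the additive version of \eqref{eq-Q} with coefficients in $V$, and $Q_\lambda=sQ_{\log}+tQ_{\ord}$. The next lemma shows, in particular, that it does not depend on $\tau$.

\begin{lemma}\label{lem-Q}
One has $\sum_i\tilde\mu_y\bigl(\lambda(c(\g_i,\cdot))\,\iota(v_i)\bigr)=2Q_\lambda(v,y)$.
\end{lemma}

\begin{proof}
Apply $\lambda$ to \eqref{eq-split}. The constants contribute nothing, by the first equality in \eqref{eq-kernels}. Put $\psi:=\lambda\circ\varphi$, which is analytic near $\Lambda$. Since $(\psi\circ\g_i)\,\iota(v_i)=\g_i^{-1}\bigl(\psi\,\iota(\g_iv_i)\bigr)$, the invariance of $\tilde\mu_y$ gives
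\[ \sum_i\tilde\mu_y\bigl((\psi\circ\g_i-\psi)\,\iota(v_i)\bigr)=\tilde\mu_y\bigl(\psi\,\iota(\partial v)\bigr)=0. \]
The remaining factor in \eqref{eq-split} contributes $2Q_\lambda(v,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-selberg}]
Take $R:=\C_p[s,t]/(s,t)^{b+1}$ and $I:=(s,t)$. Apply Lemma \ref{lem-schur} to $\cA=\cA_m$, $F=F_1(V)$ and $L'=L_{e^\lambda}$. By Proposition \ref{prop-fredholm} and \eqref{eq-quotient}, the image of $Z_W(-k,\lambda)$ in $R$ lies in $\bigl(Z_W(k+1,0)+I\bigr)\det S$. By Proposition \ref{prop-variation} and Lemma \ref{lem-Q}, $P_S\equiv-2Q_\lambda\pmod{I^2}$. Case (B) of Proposition \ref{prop-torsion} then gives $\det S=(-2)^b\detG(Q_\lambda)$ in $R$. This element is killed by $I$, and the theorem follows.
\end{proof}

\begin{remark}\label{rem-teit}
For trivial $W$ and $k\ge1$, the pairings $Q_{\ord}$ and $Q_{\log}$ evaluate on $H_1(\G,V_k)$ the Schneider and Coleman cocycles of \cite{Te}. If $Q_{\ord}$ is non-degenerate then Teitelbaum's operator $\cL_k$ in weight $2k+2$ is given by $Q_{\log}(v,y)=Q_{\ord}(v,\cL_ky)$. In this case $\detG(Q_\lambda)=\detG(Q_{\ord})\det(t+s\cL_k)$, so $Z_W(-k,\lambda)$ vanishes to order exactly $b$ as a function of $(s,t)$.
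\end{remark}

\subsection{An application to Shimura curves}\label{sec-shimura}

Let $B$ be the definite quaternion algebra over $\Q$ of discriminant $D$. Let $\mathcal R\subset B$ be an Eichler order of level $N$ and let $p\nmid DN$ be a prime. Let $\G\subset\mathrm{PGL}_2(\Q_p)$ be the image of the group of elements of norm $1$ in $\mathcal R[1/p]$, and assume that it is torsion-free. By the theorem of \v Cerednik and Drinfeld (see \cite{BC}), $X$ is isomorphic to the Shimura curve $X_0^{pD}(N)$ over the unramified quadratic extension of $\Q_p$.

Let $\phi$ run over the weight $2$ newforms with trivial character and coefficients in $\bar\Q_p$ whose level $N_\phi$ satisfies $pD\mid N_\phi\mid pDN$. Let $m_\phi$ be the number of divisors of $pDN/N_\phi$, and let $\cL_p(\phi)$ be the $\cL$-invariant of \cite{MTT}.

\begin{corollary}
One has
\[ \zeta(e^{s\log},1)=(1-g)(-2)^g\,\kappa\prod_\phi\cL_p(\phi)^{m_\phi}\cdot s^g+O(s^{g+1}). \]
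In particular, this function vanishes to order exactly $g$ if and only if all the $\cL_p(\phi)$ are non-zero. This is the case if all the $\phi$ have rational coefficients.
\end{corollary}

\begin{proof}
The Jacobian of $X_0^{pD}(N)$ is isogenous to the $pD$-new quotient of $J_0(pDN)$ (\cite{Ri}). The characteristic polynomial of $(\ord Q_{ij})^{-1}(\log Q_{ij})$ is invariant under isogenies and unramified base change, so its roots are the $\cL_p(\phi)$ with multiplicities $m_\phi$. Since $\det(\ord Q_{ij})=\kappa$, the formula follows from Corollary \ref{cor-padic}. The last claim holds because the Tate period of an elliptic curve over $\Q$ is transcendental (\cite{BDGP}).
\end{proof}

For example, take $D=13$, $N=1$ and $p=2$. Then $\G$ is torsion-free, because $13$ splits in $\Q(\sqrt{-1})$ and in $\Q(\sqrt{-3})$. The reduction graph has two vertices joined by three edges, so $g=2$ and $\kappa=3$. If $E_1$ and $E_2$ are non-isogenous elliptic curves of conductor $26$, then
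\[ \zeta(e^{s\log},1)=-12\,\cL_2(E_1)\,\cL_2(E_2)\,s^2+O(s^3), \]
and the zero has order exactly $2$.

\end{document}
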